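# The optimal rate for perimeter estimation of pixelated Gaussian excursion sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the perimeter of an excursion set can be recovered from a binary image on a square grid of mesh $\epsilon$. The underlying field is stationary and Gaussian on $\mathbb R^2$, possibly anisotropic, with Matérn-type smoothness $\nu>2$. We consider the length of the closed contours in the image, and the perimeter and area weighted by a smooth taper. For each of these, the smallest achievable error is $\epsilon^{\gamma+o(1)}$, where
$$\gamma=\min\Big\{\frac{\nu+1}{2},\ \frac{2\nu+1}{\nu+1}\Big\}.$$
The conditional median given the image attains this rate, and no estimator improves on it. The exponent changes form at $\nu=1+\sqrt2$. Below this value, the error is dictated by tangencies of the contour with the grid. Above it, the grid yields the rate known for area estimation from randomly placed points. The proof combines a concentration inequality for Gaussian fields under sign constraints with the wave envelope estimate for the cone.

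## 1. Introduction

The area, perimeter and Euler characteristic of an excursion set are standard summaries of a planar random field (Adler and Taylor, 2007; Azaïs and Wschebor, 2009). Recent uses of excursion geometry include inference on anisotropy (Azaïs, Dalmao and De Castro, 2025) and the analysis of spatial extremes (Campbell, Di Bernardino and Opitz, 2026). In applications, one often knows only which points of a grid belong to the set.

The perimeter is sensitive to this discretization. For isotropic fields, counting pixel edges overestimates its mean by the factor $4/\pi$ (Biermé and Desolneux, 2021), and an analogous bias occurs for general tessellations (Cotsakis, Di Bernardino and Duval, 2022). Cotsakis, Di Bernardino and Opitz (2023), whose work is our starting point, removed the bias without assuming isotropy. Their block estimator has error $O(\epsilon^{2/3})$ for fields with $C^2$ sample paths. In digital geometry, polygonal estimators are known to achieve $O(\epsilon)$ for convex shapes, and faster convergence is seen in experiments (Coeurjolly and Klette, 2004; Coeurjolly, Lachaud and Roussillon, 2012). These results concern particular algorithms and do not say how much information the image contains.

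Optimal rates are known for a related problem with random sampling locations. The area under a boundary of smoothness $\beta$ can be estimated from $n$ points at the rate $n^{-(\beta+1/2)/(\beta+1)}$ (Korostelev and Tsybakov, 1993; Gayraud, 1997; Reiß and Selk, 2017). The upper bounds rely on independence of the locations, which a grid does not offer. On a randomly shifted grid, counting the pixels of a smooth oval estimates its area with error of order $\epsilon^{3/2}$ (Kendall, 1948).

We find the optimal exponent on the grid for Gaussian fields of Matérn type, over the whole range $\nu>2$ in which the sample paths are $C^2$ (Theorems 1 and 2). It always lies between $3/2$ and $2$. For the fields simulated by Cotsakis, Di Bernardino and Opitz (2023), it equals $12/7$. The lower bound holds for each individual field, even when its law is known. To our knowledge, neither bound was previously available.

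The upper bound has two ingredients.

- The first shows that, given the image, the errors along different parts of the contour average out. It uses the Prékopa–Leindler inequality in the manner of Maurey (1991) and Bobkov and Ledoux (2000). The underlying principle, that integrating out variables preserves convexity, goes back to Prékopa and to Brascamp and Lieb (1976).
- The second bounds the probability that a thin strip around the contour misses the grid (Proposition 1). Lattice points in random strips were studied by Sinai (1991) and Major (1992), who proved Poisson limit laws. We need a quantitative tail bound, and derive it from the cone estimate of Guth, Wang and Zhang (2020). Treating rational slopes separately is classical (Huxley, 1996), and cone estimates have been linked to lattice problems before (Demeter, Guth and Wang, 2020).

Section 2 introduces the model and the estimator. Section 3 states the results, and Section 4 contains the proofs. A discussion closes the paper.

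## 2. Definitions and Notation

We write $|S|$ for Lebesgue measure, $\mathcal H^1$ for length, and $B(x,w)$ for the closed disc with centre $x$ and radius $w$.

**Assumption 1.** The field $X$ is centred, stationary and Gaussian on $\mathbb R^2$. Its spectral density lies between two positive multiples of $(1+|\xi|^2)^{-\nu-1}$, for some $\nu>2$.

We use the following standard consequences (Bogachev, 1998; Azaïs and Wschebor, 2009).

- The Cameron–Martin space $\mathbb H$ of $X$ is the Sobolev space $H^{\nu+1}(\mathbb R^2)$, with an equivalent norm.
- The sample paths are locally $C^\beta$ for every $\beta<\nu$.
- The partial derivatives of order less than $\nu$ at a point form a nondegenerate Gaussian vector.
- Almost surely, $X$ has no critical point at a given level.

Fix a level $u\in\mathbb R$ and a closed square $T$ with sides parallel to the axes. For a function $f$, put $E_f=\{f\ge u\}$ and $\Sigma_f=T\cap\{f=u\}$.

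**Definition 1.** A *taper* is a smooth function $\varphi\ge0$, not identically zero, with compact support in the interior of $T$. The tapered perimeter and area are
$$P_\varphi(f)=\int_{\Sigma_f}\varphi\,d\mathcal H^1,\qquad A_\varphi(f)=\int_{E_f}\varphi(x)\,dx .$$
The *closed perimeter* $P_\circ(f)$ is the total length of the components of $\Sigma_f$ that do not meet $\partial T$.

### 2.1. The binary image

The grid is the intersection of $T$ with an arbitrary deterministic translate of $\epsilon\mathbb Z^2$. A grid point is *black* for $f$ if it lies in $E_f$, and *white* otherwise. The *image* of $f$ is the list of these colours. A *cell* is the set of all continuous functions with a given image. Cells are convex.

### 2.2. The estimator

**Definition 2.** For $F\in\{P_\circ,P_\varphi,A_\varphi\}$, let $\widehat F_\epsilon$ be the smallest median of the conditional law of $F(X)$ given the image of $X$.

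This estimator has no block size or other tuning parameter.

## 3. Main Results

### 3.1. The optimal rate

Set
$$\gamma=\min\Big\{\frac{\nu+1}{2},\frac{2\nu+1}{\nu+1}\Big\}=\begin{cases}(\nu+1)/2,&2<\nu\le1+\sqrt2,\\[2pt] (2\nu+1)/(\nu+1),&\nu\ge1+\sqrt2,\end{cases}\qquad r=\epsilon^{2/(\nu+1)}.$$

**Theorem 1.** *Under Assumption 1, for $F\in\{P_\circ,P_\varphi,A_\varphi\}$ and every $\eta>0$,*
$$\mathbb P\big(|\widehat F_\epsilon-F(X)|>\epsilon^{\gamma-\eta}\big)\longrightarrow0,\qquad\epsilon\to0.$$

**Theorem 2.** *Under Assumption 1, for $F\in\{P_\circ,P_\varphi,A_\varphi\}$, there is $c_*>0$ such that, for all small $\epsilon$ and every function $\widetilde F$ of the image,*
$$\mathbb P\big(|\widetilde F-F(X)|\ge c_*\epsilon^{\gamma}\big)\ge c_* .$$

**Example 1.** A Matérn field with $\nu>2$, composed with any invertible linear map, satisfies Assumption 1. The exponent is $12/7$ for $\nu=5/2$ and $16/9$ for $\nu=7/2$.

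**Remark 1.** The two exponents have different origins. A fluctuation of the contour of width $w$ has height about $w^\nu$ and changes the length by about $w^{\nu+1}$. It is invisible if it sweeps no grid point.

At a typical location, this happens when $w\lesssim r$. About $1/r$ independent invisible fluctuations add up to $r^{\nu+1/2}=\epsilon^{(2\nu+1)/(\nu+1)}$, the random-design rate with $n=\epsilon^{-2}$.

Near a horizontal tangent, the contour stays between two rows of the grid over a length of order $\sqrt\epsilon$. This hides one fluctuation worth $\epsilon^{(\nu+1)/2}$.

**Remark 2.** We make no claim about the untapered length of contours that end on $\partial T$. One invisible fluctuation at an endpoint changes that length by order $r^\nu$, with no averaging, so the rate above should not be expected for it.

The true field need not have exactly the law used to compute the estimator.

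**Corollary 1.** *Let the law of $X'$ on $T$ be equivalent to that of $X$. Then Theorems 1 and 2 hold for $X'$, with $\widehat F_\epsilon$ still computed from the law of $X$.*

This covers $X'=X+m$ for any independent random trend $m$ with paths in $H^{\nu+1}$, which may be unknown, non-Gaussian and nonstationary. It also covers Matérn fields with the same smoothness and microergodic parameter (Zhang, 2004).

### 3.2. Grid points near a random curve

The arithmetic part of Theorem 1 is the following estimate.

**Proposition 1.** *Fix $\beta>2$, $B\ge1$, an integer $k\ge2$ and $\eta>0$. Let $\epsilon,v\in(0,1)$, $s_0\in\mathbb R$ and $R(s)=\sum_{l=3}^kR_ls^l$ with $|R_l|\le B$. Let $\mathcal E$ be the set of $(a,b,c)\in[0,1]\times[-B,B]^2$ for which $g(s)=a+bs+cs^2+R(s)$ satisfies*
$$\operatorname{dist}(g(s),\epsilon\mathbb Z)>v^\beta\quad\text{for all }s\in(s_0+\epsilon\mathbb Z)\cap[-v,v].$$
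*Then, with $C$ depending only on $\beta,B,k,\eta$,*
$$|\mathcal E|\le C\epsilon^{-\eta}\big(\epsilon^4v^{-2\beta-2}+\epsilon^2v^{-3}\big).\tag{1}$$

The first term is the inverse square of the mean number of grid points in the strip. The second accounts for tangencies with rational directions.

## 4. Proofs

Throughout, $\epsilon$ is small. We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $\epsilon$, of the scales and of the paths under consideration.

### 4.1. Proof of Proposition 1

We use Theorem 1.3 of Guth, Wang and Zhang (2020). After a linear change of variables, with their parameter $R$ equal to $(v/L)^2$, it reads as follows.

**Wave envelope estimate.** *Let $0<L\le v$, and cut $[-v,v]$ into intervals $J$ of length comparable to $L$. Let $f=\sum_Jf_J$ be a sum of Schwartz functions of $(a,b,c)$, with $\widehat f_J$ supported in*
$$\{\tau(1,s,s^2):L^{-2}\le\tau\le2L^{-2},\ s\in2J\}+[-v^{-2},v^{-2}]\times[-v^{-1},v^{-1}]\times[-1,1].$$
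*Then, for every $\eta>0$,*
$$\int|f|^4\le C_\eta(v/L)^\eta\sum_D\sum_I\sum_U\frac1{|U|}\Big(\int_U\sum_{J\subset I}|f_J|^2\Big)^2.\tag{2}$$
*Here $D$ runs over dyadic scales between $L$ and $v$. The intervals $I$, with centres $s_I$, group the $J$ into blocks of length comparable to $D$. The sets $U$ tile $\mathbb R^3$ by translates of*
$$\{|a+bs_I+cs_I^2|\le D^2,\ |b+2cs_I|\le D,\ |c|\le1\}.$$

Put $\delta=v^\beta$ and $N=\epsilon/\delta$. The bound (1) is trivial if $v\delta\le\epsilon^2$. Otherwise $v>\epsilon$, and $\mathcal E$ is empty if $\delta\ge\epsilon$. We may therefore assume
$$N\ge1,\qquad\epsilon N\le v,\qquad\delta\le v^2,\qquad \epsilon^{2/(\beta+1)}\le v\le\epsilon^{1/\beta}.$$
Let $\kappa=\epsilon^{-\eta'}$, with $\eta'>0$ small in terms of $\eta$ and $\beta$. The symbol $\lessapprox$ allows an additional absolute power of $\kappa$. We omit *negligible* terms, meaning those that are $O(\epsilon^K)$ for every $K$. Write $e(x)=e^{2\pi ix}$, $\|x\|=\operatorname{dist}(x,\mathbb Z)$ and $\mathcal S=s_0+\epsilon\mathbb Z$.

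**Step 1: resonant slopes.** Put $Q=1/(\kappa^4Nv)$. Call $b$ *resonant* if $|b-p/q|\le\kappa^3v$ for a reduced fraction with $1\le q\le Q$. In that case,
$$\tilde g(s)=g(s)-\frac pq(s-s_0)$$
satisfies $|\tilde g'|\le2\kappa^3v$ on $[-v,v]$.

Suppose that $\tilde g(s_*)=\epsilon l/q$ for some $l\in\mathbb Z$ and $|s_*|\le v/2$. Choose $s=s_0+\epsilon n$ with $|s-s_*|\le q\epsilon$ and $q\mid pn+l$. Since $q\epsilon\le v/2$, we have $|s|\le v$. Moreover, $g(s)$ is within $2\kappa^3vq\epsilon\le\delta$ of $\epsilon\mathbb Z$.

On $\mathcal E$, the oscillation of $\tilde g$ over $[-v/2,v/2]$ is thus at most $\epsilon/q$. As $\tilde g$ is a polynomial of bounded degree, this forces
$$|b-p/q|\lesssim\frac\epsilon{qv},\qquad|c|\lesssim\frac\epsilon{qv^2}.$$
There are $O(q)$ relevant numerators for each $q$. The resonant part of $\mathcal E$ therefore has measure $\lesssim\sum_{q\le Q}\epsilon^2/(qv^3)\lessapprox\epsilon^2/v^3$.

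**Step 2: Fourier expansion.** Let $\chi\ge0$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. On $\mathcal E$, Poisson summation gives
$$0=\epsilon N\sum_{s\in\mathcal S}\sum_{j\in\mathbb Z}\chi\Big(\frac sv\Big)\chi\Big(\frac{g(s)-j\epsilon}\delta\Big)=\sum_{n\in\mathbb Z}\widehat\chi\Big(\frac nN\Big)\,\epsilon\sum_{s\in\mathcal S}\chi\Big(\frac sv\Big)e\Big(\frac{ng(s)}\epsilon\Big).$$
The term $n=0$ is $\gtrsim v$, and the terms $|n|>\kappa N$ are negligible. Let $S_m$ be the part of the sum with $m\le n<2m$. At each point of $\mathcal E$, some dyadic $m\le\kappa N$ satisfies
$$|S_m|\gtrsim v/\log(1/\epsilon).\tag{3}$$

Fix $m$, and put $L=\min\{v,(\epsilon/m)^{1/2}\}$ and $\rho=\kappa^2\epsilon/L$. Note that $L\ge(\delta/\kappa)^{1/2}\gg\kappa^2\epsilon$. A smooth partition of unity at scale $L$ splits $\chi(s/v)$ into pieces $\chi_J$ supported in $2J$. Correspondingly, $S_m=\sum_JS_{m,J}$.

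As a trigonometric polynomial in $a$, the sum $S_{m,J}$ has coefficients $O(L)$. Let $s_J$ be the centre of $J$. If $|c|\le\kappa$, then
$$\text{the $n$-th coefficient of $S_{m,J}$ is negligible unless }\|ng'(s_J)\|\le\rho.\tag{4}$$
To see this, remove the affine part of $g$ at $s_J$ from the phase and absorb the rest into $\chi_J$. Since $m/\epsilon\le L^{-2}$, the resulting amplitude has $l$-th derivative $O((\kappa/L)^l)$. Poisson summation in $s$ then gives (4).

If $m\le\epsilon/v^2$, then $L=v$ and we use a single piece, with $s_J=0$. By (4), inequality (3) requires $\|nb\|\le\rho$ for some $n\in[m,2m)$. This set has measure $\lesssim m\rho\lessapprox\epsilon^2/v^3$.

From now on $m>\epsilon/v^2$, so that $mL^2=\epsilon$ and $\rho=\kappa^2mL$.

**Step 3: reduction to counting.** Take a maximal $v$-separated set $\{b_l\}$ of nonresonant points of $[-B,B]$. Let $\omega\ge0$ be a Schwartz function with Fourier support in $[-1,1]$ and $\omega\ge1$ on $[-B,B]$. Put
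$$\Omega(a,b,c)=\omega(a)\,\omega(c)\sum_l\omega\big((b-b_l)/v\big).$$
Then $\Omega\ge1$ on the nonresonant part of $\mathcal E$. By (3) and Chebyshev's inequality, it suffices to prove
$$\int|\Omega S_m|^4\lessapprox v^2\epsilon^2N^2+v\epsilon^2.\tag{5}$$

We apply (2) with $f_J=\Omega S_{m,J}$. Fix $D$, put $H=\epsilon/D^2\le m$, and define
$$\mathcal M(t)=\#\{n\in[m,2m):\|nt\|\le\rho\},\qquad\mathcal N(t)=\#\{l\in\mathbb Z:|l|\le H,\ \|lt\|\le2\rho\}.$$
For fixed $b$ and $|c|\le\kappa$, with $t=g'(s_J)$, statement (4) gives
$$\int|f_J|^2\,da\lesssim L^2\mathcal M(t),\qquad\sup_{a_0}\frac1{D^2}\int_{|a-a_0|\le D^2}|f_J|^2\,da\lesssim L^2\mathcal M(t)\mathcal N(t).\tag{6}$$
The first bound is orthogonality. For the second, majorize the indicator of the interval by a function with Fourier support in $[-D^{-2},D^{-2}]$. Only pairs of frequencies with $|n-n'|\le H$ then interact, and they satisfy $\|(n-n')t\|\le2\rho$.

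In the coordinates $(g(s_I),g'(s_I),c)$, which preserve volume, the tiles $U$ are boxes. Group them into columns by fixing an interval $V$ of length $2D$ for $g'(s_I)$ and an interval for $c$. By the decay of $\Omega$, we need only keep $|c|\le\kappa$ and those $V$ within $O(\kappa v)$ of some $b_l$.

Let $V^*$ be the interval concentric with $V$ of length $D'=\kappa^2D$. For fixed $c$ and $J\subset I$, the difference $g'(s_J)-g'(s_I)$ is a constant of size $O(\kappa D)$. Hence (6) has two consequences for $\sum_{J\subset I}|f_J|^2$:

- its mean over any tile of the column is $\lesssim L\int_{V^*}\mathcal M\mathcal N$;
- its integral over the whole column is $\lesssim DL\int_{V^*}\mathcal M$.

The column contributes at most the product of these two quantities to (2). There are $O(v/D)$ intervals $I$, so
$$\int|\Omega S_m|^4\lessapprox\max_D\ vL^2\sum_V\Big(\int_{V^*}\mathcal M\Big)\Big(\int_{V^*}\mathcal M\mathcal N\Big).\tag{7}$$

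**Step 4: counting.** Let $n_V$ be the number of integer pairs $(j,n)$ with $m\le n<2m$ and $j/n\in3V^*$. Since $\rho/m=\kappa^2L\le D'$, we have $\int_{V^*}\mathcal M\lessapprox Ln_V$. Call $V$ *singular* if $3V^*$ contains a reduced fraction $p/q$ with $q<2m$ and $q\le1/(6mD')$.

*Singular intervals.* No other fraction with denominator below $2m$ lies in $3V^*$, so $n_V\le2m/q$. If $t\in V^*$ and $\mathcal M(t)>0$, then $|t-p/q|\le\rho/m$. Every $l$ counted by $\mathcal N(t)$ then satisfies $\|lp/q\|\le3\rho<1/q$, and so is a multiple of $q$. Thus $\mathcal N(t)\lesssim1+m/q$.

The fraction $p/q$ is within $\kappa^3v$ of a nonresonant point, so $q>Q$. Each fraction belongs to $O(\kappa^2)$ intervals $3V^*$. The singular intervals therefore contribute to (7) at most
$$\lessapprox vL^4\sum_{Q<q<2m}q\,\frac{m^2}{q^2}\Big(1+\frac mq\Big)\lessapprox v\epsilon^2\Big(1+\frac mQ\Big)\lessapprox v\epsilon^2+v^2\epsilon^2N^2.$$

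*Other intervals.* Here $n_V\lesssim m^2D'$. Indeed, if all the pairs represent one fraction $p/q$, then $n_V\le2m/q\le12m^2D'$. Otherwise the pairs and the origin are non-collinear lattice points in a triangle of area $6m^2D'$. Pick's theorem bounds their number by a multiple of this area.

For $m\le n<2m$ and $0<|l|\le H$, the set of $t\in[0,1]$ with $\|nt\|\le\rho$ and $\|lt\|\le2\rho$ has measure
$$\lesssim\rho^2+\rho\gcd(n,l)/m.$$
This is because $t$ must be within $\rho/n$ of some $j/n$ with $\|lj/n\|\le3\rho$, and at most $\gcd(n,l)+6\rho n$ residues $j$ qualify. Summing over $n$ and $l$, including $l=0$, gives
$$\int_0^1\mathcal M\mathcal N\lessapprox m\rho+mH\rho^2+H\rho.$$
The $V^*$ have overlap $O(\kappa^2)$ and lie in a bounded interval. Using $DH\le\epsilon/L=mL$, the nonsingular intervals contribute to (7) at most
$$\lessapprox vL^3m^2D\,(m^2L+m^3L^2H+mLH)\le v\epsilon^2(m^2D+m^3\epsilon+m^2L).$$
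Since $L\le D\le v$, $m\le\kappa N$ and $\epsilon N\le v$, this is $\lessapprox v^2\epsilon^2N^2$. This proves (5), and hence (1). ∎

### 4.2. Typical sample paths

Fix a smooth $\psi$ with $0\le\psi\le1$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. The *bump* on $B(x_j,w_j)$ is
$$\psi_j(x)=c_0w_j^\nu\,\psi\big((x-x_j)/w_j\big).$$

**Lemma 1.** *If $c_0>0$ is small enough, the following holds for every finite family of disjoint discs of radii at most $1$. The field $X$ has the law of $Y+\sum_j\zeta_j\psi_j$, where the $\zeta_j$ are independent standard normal variables and $Y$ is an independent centred Gaussian field. The Cameron–Martin norm of $Y$ dominates $\|\cdot\|_{\mathbb H}$.*

*Proof.* For integers $n\ge0$, disjointness gives
$$\Big\|\sum_jt_j\psi\big((\cdot-x_j)/w_j\big)\Big\|_{H^n}^2\lesssim\sum_jt_j^2w_j^{2-2n}.$$
By interpolation, this also holds for $n=\nu+1$. Thus $\|\sum t_j\psi_j\|_{\mathbb H}^2\le\sum t_j^2$ for small $c_0$. Equivalently, the covariance of $X$ minus $\sum_j\psi_j\otimes\psi_j$ is positive semidefinite. Take it as the covariance of $Y$. A smaller covariance has a larger Cameron–Martin norm. ∎

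Until the end of Section 4.4, fix $\theta\in(0,1/(5\nu))$ and a noninteger $\beta\in(2,\nu)$ with $\nu-\beta\le\theta/2$. Put $k_0=\lceil\nu\rceil^2$. Fix a taper $\varphi$ and closed squares $T'$, $T''$ such that each of $\operatorname{supp}\varphi$, $T'$, $T''$, $T$ lies in the interior of the next. Define
$$\mathcal R_M=\{f:\ \|f\|_{C^\beta(T)}\le M,\ \ |f-u|+|\nabla f|\ge1/M\text{ on }T\}.$$
Then $\mathbb P(X\in\mathcal R_M)\to1$ as $M\to\infty$. Implicit constants may depend on $M$ and $\theta$.

Let $f\in\mathcal R_M$ and $x\in\Sigma_f\cap T''$. The *frame at $x$* has origin $x$ and second axis along $\nabla f(x)$. In this frame, on a disc of fixed radius, $\Sigma_f$ is the graph of a function $g_x$ with bounded $C^\beta$ norm and $g_x(0)=g_x'(0)=0$.

**Definition 3.** A point $x\in\Sigma_f$ is *$v$-pinned* if $B(x,3v)$ contains a black and a white grid point, both within distance $C_1v^\beta$ of $\Sigma_f$. The constant $C_1\ge3$ is fixed in the next proof. Let $\ell_v(f)$ be the length of the set of points of $\Sigma_f\cap T''$ that are not $v$-pinned.

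For $f\in\mathcal R_M$, every point of $\Sigma_f\cap T''$ is $v$-pinned once $v^\beta\ge\epsilon$.

**Definition 4.** A path $f\in\mathcal R_M$ is *admissible* if it has both of the following properties.

1. For all $v=2^lr$ with $l\ge-2$, we have $\ell_v(f)\le\epsilon^{-\theta}(\epsilon^4v^{-2\nu-2}+\epsilon^2v^{-3})$.
2. For all $x\in\Sigma_f\cap T'$ and all $W=2^l\epsilon^{-2\theta}r\le\epsilon^{1/(2\nu)}$ with $l\ge0$, the function $g_x$ is at uniform distance at least $\epsilon^\theta W^\nu$, on $[-W/4,W/4]$, from the polynomials of degree at most $k_0$.

**Lemma 2.** *The probability that $X$ lies in $\mathcal R_M$ and is not admissible tends to $0$.*

*Proof. Property 1.* Let $v\le\epsilon^{1/\beta}$ and $x\in\Sigma_X\cap T''$. By symmetry, suppose that $|\partial_2X(x)|\ge|\partial_1X(x)|$. In the original axes, the contour near $x$ is a graph over the abscissa $x_1+s$. For $|s|\le v$, its height is within $C_2v^\beta$ of its Taylor polynomial
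$$g(s)=x_2+bs+cs^2+R(s)$$
of degree $k=\lfloor\beta\rfloor$, whose coefficients are bounded.

Take $C_1=2C_2+3$. If $x$ is not $v$-pinned, one of the two polynomials $g\pm(C_2+2)v^\beta$ misses the grid in the sense of Proposition 1. For fixed $x_1$ and $R$, the triple $(x_2,b,c)$ then lies in a set whose measure is bounded as in (1).

Let $\mathcal J(x)$ be the vector of derivatives of $X$ of orders $1,\dots,k$, and let $p_X$ be the density of $X(0)$. The weighted Kac–Rice formula (Azaïs and Wschebor, 2009, Theorem 6.10) states that
$$\mathbb E\int_{\Sigma_X\cap T''}\Xi(x,\mathcal J(x))\,d\mathcal H^1=p_X(u)\int_{T''}\mathbb E\big[|\nabla X(x)|\,\Xi(x,\mathcal J(x))\mid X(x)=u\big]\,dx .$$
It extends from bounded continuous to Borel $\Xi\ge0$, since both sides are measures. The conditional density of $\mathcal J(x)$ is bounded, and we may restrict to $|\mathcal J|\lesssim1$ and $|\partial_2X|\gtrsim1$.

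Fix the derivatives that involve $\partial_2$. By implicit differentiation, the map
$$(\partial_1X,\dots,\partial_1^kX)\mapsto(g'(0),\dots,g^{(k)}(0))$$
is triangular, with diagonal entries $-1/\partial_2X$. Changing variables and using (1), we obtain
$$\mathbb E[\ell_v(X);X\in\mathcal R_M]\lesssim\epsilon^{-\theta/2}(\epsilon^4v^{-2\nu-2}+\epsilon^2v^{-3}).$$
Markov's inequality and a union bound over $O(\log(1/\epsilon))$ scales give Property 1.

*Property 2.* Put $n=\lceil\epsilon^{-\theta/(2\nu)}\rceil$. Suppose that the property fails at $(x,W)$. Then $|X-u|\lesssim\epsilon^\theta W^\nu$ at $n$ points on the graph of the approximating polynomial, with abscissae $W/(2n)$ apart.

These points are determined by $W$, the frame, and the values of the polynomial at $k_0+1$ equally spaced nodes. Round the frame and these values to precision $\epsilon^{\nu+1}$. The bound on $|X-u|$ persists, and only $\epsilon^{-O(1)}$ configurations of points remain.

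For each configuration, apply Lemma 1 to the discs of radius $W/(5n)$ around its points. Given $Y$, the $n$ values of $X$ are independent, with standard deviation $c_0(W/(5n))^\nu$. The probability that they are all this close to $u$ is at most
$$(C\epsilon^\theta n^\nu)^n\le(C'\epsilon^{\theta/2})^n.$$
This decays faster than any power of $\epsilon$, so a union bound applies. ∎

**Lemma 3.** *Let $X_0$ be admissible and put $\Sigma_0=\Sigma_{X_0}$. There are finitely many disjoint discs $B(x_i,W_i)$, centred on $\Sigma_0\cap T'$, with the following properties.*

- *The doubled discs cover $\Sigma_0\cap T'$.*
- *Each $v_i:=\epsilon^{2\theta}W_i$ belongs to $\{2^lr:l\ge0\}$, and $W_i\le\epsilon^{1/(2\nu)}$.*
- *Every point of $\Sigma_0\cap B(x_i,10W_i)$ is $v_i$-pinned.*
- *With $C_\nu$ depending only on $\nu$,*
$$\sum_iW_i\lesssim1,\qquad\mathcal W:=\Big(\sum_iW_i^{2\nu+2}\Big)^{1/2}\lesssim\epsilon^{\gamma-C_\nu\theta}.\tag{8}$$

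*Proof.* For $x\in\Sigma_0\cap T'$, let $v(x)$ be the smallest $v=2^lr$, $l\ge0$, such that all points of $\Sigma_0\cap B(x,10\epsilon^{-2\theta}v)$ are $v$-pinned. Then $v(x)\le2\epsilon^{1/\beta}$.

Select disjoint discs $B(x,\epsilon^{-2\theta}v(x))$ greedily, by decreasing radius. This gives the first three properties. Also $\sum W_i\lesssim\mathcal H^1(\Sigma_0)\lesssim1$. In particular, the discs with $v_i=r$ contribute $\lesssim r^{2\nu+1}$ to $\sum_iv_i^{2\nu+2}$.

Let $n_v$ be the number of discs with $v_i=v>r$. By minimality, each $B(x_i,5W_i)$ contains a point that is not $v/2$-pinned. No point of $\Sigma_0$ within $v/4$ of that point is $v/4$-pinned. The enlarged discs of a given radius have bounded overlap, so
$$n_v\lesssim\ell_{v/4}(X_0)/v\lesssim\epsilon^{-\theta}(\epsilon^4v^{-2\nu-3}+\epsilon^2v^{-4}).$$

If the first term is the larger, then $n_vv^{2\nu+2}\lesssim\epsilon^{4-\theta}/r=\epsilon^{-\theta}r^{2\nu+1}$.

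If the second is the larger and $n_v\ge1$, then $v^4\lesssim\epsilon^{2-\theta}$. In that case,
$$n_vv^{2\nu+2}\lesssim\epsilon^{2-\theta}v^{2\nu-2}\lesssim\epsilon^{\nu+1-\nu\theta}.$$
Since $\max\{r^{2\nu+1},\epsilon^{\nu+1}\}=\epsilon^{2\gamma}$, summing over the scales gives (8). ∎

### 4.3. Paths with the same image

Let $F$ be $P_\varphi$ or $A_\varphi$. For $f,f'\in\mathcal R_{2M}$,
$$|F(f)-F(f')|\lesssim|(E_f\triangle E_{f'})\cap\operatorname{supp}\varphi|.\tag{9}$$
This is clear for the area. For the perimeter, put $\mathbf n=-\nabla f/\max\{|\nabla f|,1/(2M)\}$. This field is Lipschitz, has norm at most $1$, and is the outer normal of $E_f$ on $\Sigma_f$. The divergence theorem gives
$$P_\varphi(f)=\int_{E_f}\operatorname{div}(\varphi\mathbf n),\qquad P_\varphi(f')\ge\int_{E_{f'}}\operatorname{div}(\varphi\mathbf n).$$
Subtracting, and then exchanging $f$ and $f'$, proves (9).

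We also use two elementary facts. For $f\in\mathcal R_{2M}$ and $B(x,w)\subset T$, the lower bound on the gradient gives
$$|B(x,w)\cap\{|f-u|\le t\}|\lesssim wt.\tag{10}$$
The second follows from Lagrange interpolation.

**(L)** Suppose that, on an interval, $\Phi$ is within $t$ of a polynomial of degree at most $k_0$. Suppose also that $|\Phi|\le t$ at $k_0+1$ points whose mutual distances are comparable to the length of the interval. Then $|\Phi|\lesssim t$ on the interval.

Fix an admissible $X_0$, its cell $\mathcal K$, and the discs of Lemma 3. When working near $x_i$, we use the frame at $x_i$ and write $g=g_{x_i}$. We also write
$$W=W_i,\qquad w=\epsilon^\theta W,\qquad v=\epsilon^\theta w=v_i .$$
Since $\beta>2$, $\nu-\beta\le\theta/2$ and $w\ge\epsilon$,
$$v^\beta\le\epsilon^{3\theta/2}w^\nu,\qquad w^\beta\le\epsilon^{3\theta/2}W^\nu,\qquad W^\beta\le\epsilon^{-\theta/2}W^\nu.\tag{11}$$
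Define the tube
$$\mathcal T_i=\{(s,g(s)+t):|s|\le3W,\ |t|\le W^\nu\}.$$

**Lemma 4.** *Let $f\in\mathcal K\cap\mathcal R_{2M}$. For every $i$,*
$$|f(s,g(s))-u|\lesssim v^\beta\ \text{ for }|s|\le5W,\qquad\partial_2f\gtrsim1\ \text{ on }B(x_i,10W).\tag{12}$$
*Moreover, $(E_f\triangle E_{X_0})\cap\operatorname{supp}\varphi\subset\bigcup_i\mathcal T_i$.*

*Proof.* The function $\Phi(s)=f(s,g(s))-u$ has bounded $C^\beta$ norm. Pinning, and the fact that $f$ has the same image as $X_0$, show that each subinterval of $[-6W,6W]$ of length $6v$ contains a point where $\Phi\ge-Cv^\beta$ and a point where $\Phi\le Cv^\beta$. By continuity, it contains a point where $|\Phi|\le Cv^\beta$. Taylor's formula and (L), on intervals of length comparable to $v$, give the first bound in (12).

It follows that $f(x_i)-u$ and $\partial_1f(x_i)=\Phi'(0)$ are $o(1)$. Thus $|\partial_2f|\gtrsim1$ near $x_i$. Its sign is positive, because the grid points near $(0,W)$ are black and those near $(0,-W)$ are white.

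Finally, let $x\in(E_f\triangle E_{X_0})\cap\operatorname{supp}\varphi$. Some grid point within $O(\epsilon)$ of $x$ lies on the same side of $\Sigma_f$ as $x$. To find it, take the nearest one if $|f(x)-u|\ge1/(4M)$; otherwise first move by $C\epsilon$ along $\pm\nabla f(x)$.

That grid point and $x$ lie on opposite sides of $\Sigma_0$. Hence $x$ is within $O(\epsilon)$ of $\Sigma_0$, and lies in some $B(x_i,3W_i)$. By (12), its vertical distance to $\Sigma_0$ is $O(v^\beta)$. By (11), $x\in\mathcal T_i$. ∎

### 4.4. The conditional law, and proof of Theorem 1

In each $B(x_i,W_i)$, place bumps of radius $w=\epsilon^\theta W_i$ centred at the points $(s,g(s))$ with $s\in3w\mathbb Z\cap[-W_i/2,W_i/2]$. All these bumps have disjoint supports, and their radii satisfy $\sum_jw_j^{2\nu+2}\le\mathcal W^2$.

The family depends only on the fixed path $X_0$. We may therefore write $X=Y+\sum_j\zeta_j\psi_j$ as in Lemma 1. Let $\Pi$ be the law of $(Y,\zeta)$ given $X\in\mathcal K$, and put
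$$G(y)=\mathbb P\Big(y+\sum_j\zeta_j\psi_j\in\mathcal K\Big).$$
Under $\Pi$, the law of $Y$ has density proportional to $G$ with respect to its unconditional law.

Given $Y=y$, the $\zeta_j$ are independent standard normal variables, each conditioned to lie in an interval $I_j(y)$. The endpoints are
$$\zeta_j^-(y)=\max_{z\text{ black}}\frac{u-y(z)}{\psi_j(z)},\qquad\zeta_j^+(y)=\min_{z\text{ white}}\frac{u-y(z)}{\psi_j(z)},\tag{13}$$
where $z$ runs over grid points with $\psi_j(z)>0$. Let $\Delta_j(y,y')$ be the $1$-Wasserstein distance between the conditional laws of $\zeta_j$ given $Y=y$ and given $Y=y'$. Define
$$\Lambda(y,y')^2=\|y-y'\|_{\mathbb H}^2+\sum_j\Delta_j(y,y')^2 .$$

**Lemma 5.** *Let $\mathcal A,\mathcal A'\subset\{G>0\}$ be measurable, with $\Pi(Y\in\mathcal A)\ge\alpha$ and $\Pi(Y\in\mathcal A')\ge\alpha$. Then some $y\in\mathcal A$ and $y'\in\mathcal A'$ satisfy $\Lambda(y,y')^2\le8\log(5/\alpha)$.*

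*Proof.* Recall the Prékopa–Leindler inequality. If nonnegative measurable functions on $\mathbb R^n$ satisfy $h_0(\frac{x+x'}2)\ge\sqrt{h_1(x)h_2(x')}$ for all $x,x'$, then $\int h_0\ge(\int h_1\int h_2)^{1/2}$.

Let $\mu$ be the standard normal law. Let $I,I'$ be intervals whose conditioned laws are at distance $\Delta$. Choose a $1$-Lipschitz function $\tau$ whose means under these two laws differ by $\Delta$, the mean on $I$ being the larger. Then
$$(t-t')^2\ge2\Delta(\tau(t)-\tau(t'))-\Delta^2 .$$
The Prékopa–Leindler inequality therefore applies to
$$h_1=\mathbf 1_Ie^{-t^2/2+\Delta\tau/2},\qquad h_2=\mathbf 1_{I'}e^{-t^2/2-\Delta\tau/2},\qquad h_0=\mathbf 1_{(I+I')/2}\,e^{-t^2/2+\Delta^2/8}.$$
Together with Jensen's inequality, it yields
$$\mu\big(\tfrac{I+I'}2\big)\ge\sqrt{\mu(I)\mu(I')}\,e^{\Delta^2/8}.$$
Since $\mathcal K$ is convex, multiplying over $j$ gives
$$G\big(\tfrac{y+y'}2\big)\ge\sqrt{G(y)G(y')}\,\exp\Big(\tfrac18\sum_j\Delta_j(y,y')^2\Big).\tag{14}$$

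Expand $Y=\sum_l\xi_le_l$ in an orthonormal basis of its Cameron–Martin space. By reverse martingale convergence and the zero–one law, we can choose $n$ and a value of $(\xi_l)_{l>n}$ with the following property. The conditional expectations of $G$, $G\mathbf 1_{\mathcal A}$ and $G\mathbf 1_{\mathcal A'}$ are each within a factor $2$ of the corresponding unconditional expectation.

On this $n$-dimensional slice, $\|y-y'\|_{\mathbb H}\le|\xi-\xi'|$. The Gaussian density at a midpoint exceeds the geometric mean of its two values by the factor $e^{|\xi-\xi'|^2/8}$.

Suppose that $\Lambda^2>8\log(5/\alpha)$ on $\mathcal A\times\mathcal A'$. Then (14) and the Prékopa–Leindler inequality on the slice give
$$2\,\mathbb EG(Y)\ge\frac5\alpha\cdot\frac\alpha2\,\mathbb EG(Y),$$
which is a contradiction. ∎

Let $\mathcal Y$ be the set of $y$ with $G(y)>0$ and $\Pi(X\in\mathcal R_M\mid Y=y)>0$. For $y\in\mathcal Y$, we claim that
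$$|I_j(y)|\le1\ \text{ for all }j,\qquad y+\sum_jt_j\psi_j\in\mathcal K\cap\mathcal R_{2M}\ \text{ whenever all }t_j\in I_j(y).\tag{15}$$
Indeed, one such path $f$ lies in $\mathcal R_M$. The centre of each bump is $v$-pinned. By (12), there are a black and a white grid point at which $\psi_j=c_0w^\nu$ and $|f-u|\lesssim v^\beta=o(w^\nu)$. This gives $|I_j(y)|\le1$. Any other such path differs from $f$ by $O(\max_jw_j^{\nu-\beta})=o(1)$ in $C^\beta$, which proves the claim.

The next lemma shows that $\Lambda$ controls $y-y'$ along the contour. Property 2 of admissibility is needed here. It prevents a smooth function with a large normal derivative from nearly vanishing on the contour.

**Lemma 6.** *For $y,y'\in\mathcal Y$ with $h=y-y'\in\mathbb H$,*
$$\sum_iW_i\sup_{\mathcal T_i}|h|\lesssim\epsilon^{-3\theta}\,\mathcal W\,\Lambda(y,y').$$

*Proof.* Fix $i$. Let $\delta_i$ be the largest $\Delta_j$ among the bumps in $B(x_i,W)$. Let $|h|_i$ be the $H^{\nu+1}$ seminorm of $h$ on $B(x_i,4W)$. Put
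$$K_i=W^\nu\big(\delta_i+|h|_i+W^{1/2}\|h\|_{\mathbb H}\big).$$

*Step 1: local form of $h$.* We use the Bramble–Hilbert lemma (Dupont and Scott, 1980) and the embedding $H^{\nu+1}\subset C^2$. They give a polynomial $p$ of degree at most $\lceil\nu\rceil$ such that, on $B(x_i,4W)$,
$$|\nabla^l(h-p)|\lesssim W^{\nu-l}|h|_i\qquad(l=0,1,2).$$
In particular, $|\nabla^2p|\lesssim\|h\|_{\mathbb H}$ there.

Let $q$ be the Taylor polynomial of $g$ of degree $\lfloor\beta\rfloor$, and put $\lambda=\partial_2p(x_i)$. Expand $p$ in its second variable around $(s,q(s))$. Since $|g-q|\lesssim W^\beta$ and $\beta+1\ge\nu+1/2$, we obtain on $\mathcal T_i$
$$h(s,g(s)+t)=\Psi(s)+\lambda t+O(K_i),\qquad\Psi(s)=p(s,q(s))-\lambda q(s)+\lambda g(s).\tag{16}$$
Thus $\Psi$ is $\lambda g$ plus a polynomial of degree at most $k_0$.

*Step 2: $\Psi$ is small somewhere in each bump.* The mean of a standard normal variable conditioned on an interval increases with each endpoint. Under translation of the interval, its derivative is one minus the conditional variance. This is at least $3/4$ if the interval has length at most $1$.

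Let $z_1$ attain $\zeta_j^-(y)$ and $z_2$ attain $\zeta_j^+(y')$ in (13). Suppose that $h\ge t\psi_j$ at both points, with $t\ge0$. Then (13) gives $\zeta_j^\pm(y)\le\zeta_j^\pm(y')-t$. The two conditional means therefore differ by at least $3t/4$, so $t\le\frac43\Delta_j$.

Consequently, $h\le\frac43\Delta_j\psi_j$ at one of these points. Exchanging $y$ and $y'$ gives a point where $h\ge-\frac43\Delta_j\psi_j$.

At each of these points, a path $f$ as in (15), built from $y$ or $y'$, satisfies $|f-u|\le\psi_j\le c_0w^\nu$. By (11) and (12), the points lie within vertical distance $O(w^\nu)$ of $\Sigma_0$. By (16) and the intermediate value theorem, the projection of the $j$-th disc on the first axis contains a point $s_j$ with
$$|\Psi(s_j)|\lesssim K_i+|\lambda|w^\nu .$$

*Step 3: the normal derivative.* Consecutive points $s_j$ are between $w$ and $5w$ apart. On intervals of length $O(w)$, the function $\Psi$ is within $O(|\lambda|w^\beta)$ of a polynomial. By (L) and admissibility,
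$$|\lambda|\epsilon^\theta W^\nu\le\sup_{|s|\le W/4}|\Psi(s)|\lesssim K_i+|\lambda|w^\beta .$$
By (11), the last term can be absorbed into the left side. Thus $|\lambda|W^\nu\lesssim\epsilon^{-\theta}K_i$, and so $|\lambda|W^\beta\lesssim\epsilon^{-2\theta}K_i$.

On $[-3W,3W]$, the function $\Psi$ is within $O(|\lambda|W^\beta)$ of a polynomial. Another use of (L), followed by (16), gives
$$\sup_{\mathcal T_i}|h|\lesssim\epsilon^{-2\theta}K_i .$$

*Step 4: summation.* The discs $B(x_i,4W_i)$ have bounded overlap at each of $O(\log(1/\epsilon))$ scales. Hence $\sum_i|h|_i^2\lesssim\log(1/\epsilon)\|h\|_{\mathbb H}^2$. Also $\sum_i\delta_i^2\le\sum_j\Delta_j^2$ and $\sum_iW_i\lesssim1$. The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Theorem 1.* First let $F$ be $P_\varphi$ or $A_\varphi$. Fix $\alpha\in(0,1/8)$ and choose $M$ with $\mathbb P(X\notin\mathcal R_M)\le\alpha^2$.

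Call a cell $\mathcal K$ *good* if it contains an admissible path and $\mathbb P(X\in\mathcal R_M\mid X\in\mathcal K)\ge1-\alpha$. By Lemma 2 and Markov's inequality, the cell of $X$ is good with probability at least $1-2\alpha$ for small $\epsilon$.

Fix a good cell and make the construction above. Then $\Pi(Y\in\mathcal Y)\ge1-\alpha$. For $y\in\mathcal Y$, let $\bar F(y)$ be the $\Pi$-expectation of $F(X)$ given $Y=y$.

*Fluctuations given $Y$.* The bumps have disjoint supports. Given $Y=y\in\mathcal Y$, the variable $F(X)$ is therefore a constant plus a sum of independent functions of the individual $\zeta_j$. By (9), (10) and (15), the $j$-th function has oscillation $\lesssim w_j^{\nu+1}$. Hence
$$\operatorname{Var}_\Pi(F(X)\mid Y=y)\lesssim\mathcal W^2 .\tag{17}$$

*Dependence on $Y$.* Let $y,y'\in\mathcal Y$ with $h=y-y'\in\mathbb H$. Couple their conditional laws, independently over $j$, so that $\mathbb E|\zeta_j-\zeta_j'|=\Delta_j$. Let $f,f'$ be the resulting paths.

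By Lemma 4, the set $(E_f\triangle E_{f'})\cap\operatorname{supp}\varphi$ lies in the union of the tubes. At each of its points,
$$|f-u|\le|f-f'|\le|h|+\sum_j|\zeta_j-\zeta_j'|\psi_j .$$
Now (9), (10) and Lemma 6 give
$$|\bar F(y)-\bar F(y')|\lesssim\sum_iW_i\sup_{\mathcal T_i}|h|+\sum_j\Delta_jw_j^{\nu+1}\lesssim\epsilon^{-3\theta}\,\mathcal W\,\Lambda(y,y').\tag{18}$$

*Concentration.* Let $q_-$ and $q_+$ be the $\alpha$- and $(1-\alpha)$-quantiles of $\bar F(Y)$ under $\Pi(\cdot\mid Y\in\mathcal Y)$. The sets $\mathcal Y\cap\{\bar F\le q_-\}$ and $\mathcal Y\cap\{\bar F\ge q_+\}$ each have probability at least $\alpha/2$. Lemma 5 and (18) give
$$q_+-q_-\lesssim\epsilon^{-3\theta}\mathcal W,$$
with a constant that may depend on $\alpha$.

By (17) and Chebyshev's inequality, an interval of length $\lesssim\epsilon^{-3\theta}\mathcal W$ contains $F(X)$ with $\Pi$-probability at least $1-4\alpha>1/2$. It also contains the conditional median. In view of (8),
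$$\mathbb P\big(|\widehat F_\epsilon-F(X)|>C\epsilon^{\gamma-(C_\nu+3)\theta}\big)\le6\alpha$$
for small $\epsilon$. Choosing $\theta$ with $(C_\nu+3)\theta<\eta$, and then letting $\alpha\to0$, proves the theorem for $P_\varphi$ and $A_\varphi$.

*Closed contours.* Almost surely, the closed contours form a compact set at positive distance from $\partial T$ and from the rest of $\Sigma_X$. There is a fixed sequence of tapers $(\varphi_n)$ such that, almost surely, one of them equals $1$ on the closed contours and $0$ on the rest of $\Sigma_X$. Let $n_*$ be the first such index. Then $P_\circ(X)=P_{\varphi_{n_*}}(X)$.

The index $n_*$ is a measurable function of the variables $\mathbf 1\{X(x)\ge u\}$, for rational $x\in T$. Each of these agrees with the colour of the nearest grid point with probability tending to $1$. Thus some function $\hat n_\epsilon$ of the image satisfies $\mathbb P(\hat n_\epsilon=n_*)\to1$.

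Since $n_*$ is almost surely finite, the estimator associated with the taper $\varphi_{\hat n_\epsilon}$ is within $\frac12\epsilon^{\gamma-\eta}$ of $P_\circ(X)$ with probability tending to $1$. With probability tending to $1$, the interval of this radius around the estimator has conditional probability greater than $1/2$. It then contains the conditional median as well. ∎

### 4.5. Proofs of Theorem 2 and Corollary 1

As in the lower bounds of Korostelev and Tsybakov (1993) and Reiß and Selk (2017), we use independent bumps that the data cannot detect.

*Proof of Theorem 2.* Let $f_0(x)=u+\rho_0^2-|x-x_0|^2$. Here $x_0$ is interior to $T$, with $\varphi(x_0)>0$ if a taper is present, and $\rho_0$ is small. For $l=1,2,3$, let $\mathcal U_l$ be the $C^2(T)$-ball of radius $l\varrho$ around $f_0$.

If $\varrho$ is small and $f\in\mathcal U_3$, then $\Sigma_f$ is a closed convex curve with curvature $\varkappa$ bounded above and below. For smooth $\psi_*\ge0$,
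$$\frac d{dt}F(f+t\psi_*)\Big|_{t=0}=\int_{\Sigma_f}\frac{\psi_*\,k_F}{|\nabla f|}\,d\mathcal H^1\gtrsim\int_{\Sigma_f}\psi_*\,d\mathcal H^1.\tag{19}$$
Here $k_F$ equals $\varkappa$ for $P_\circ$, equals $\varphi\varkappa+\partial_{\mathbf n}\varphi$ for $P_\varphi$, and equals $\varphi$ for $A_\varphi$. Each is bounded below when $\rho_0$ is small. Since $f_0|_T$ extends to an element of $\mathbb H$, the support theorem gives $\mathbb P(X\in\mathcal U_1)>0$.

Apply Lemma 1 to the discs of radius $w$ contained in $T$ and centred on a translate of $3w\mathbb Z^2$. Below, $w$ is a constant times a positive power of $\epsilon$. With probability tending to $1$, we have $\max_j|\zeta_j|\le\log(1/\epsilon)$. On this event,
$$\|X-Y\|_\infty=o(w),\qquad\|X-Y\|_{C^2}=o(1).$$

Call a disc *free* if $\Sigma_Y$ passes within $w/4$ of its centre and $|Y(z)-u|>c_0w^\nu$ at every grid point $z$ in it. We show that the event
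$$\mathcal B=\{Y\in\mathcal U_2\text{ and at least $n$ discs are free}\}$$
has probability bounded below in each of two cases.

*Case 1: $w=c_1r$ and $n=\lceil c_2/w\rceil$.* If $Y\in\mathcal U_2$, the contour contains an arc with slope in $[1/100,1/50]$ and vertical extent bounded below. This arc crosses at least $3c_2/w$ rows of centres, where $c_2$ does not depend on $c_1$. At each crossing it passes within $w/4$ of a centre.

The variables $Y(z)$ have uniformly bounded densities. The expected number of grid points with $|Y(z)-u|\le c_0w^\nu$ is therefore
$$\lesssim w^\nu\epsilon^{-2}=c_1^{\nu+1}/w .$$
For small $c_1$, Markov's inequality gives $\mathbb P(\mathcal B)\ge\frac12\mathbb P(X\in\mathcal U_1)$.

*Case 2: $w=c_1\sqrt\epsilon$ and $n=1$.* By averaging, choose the vertical offset of the centres so that the following event has probability at least $\mathbb P(X\in\mathcal U_1)/12$: the path $X$ lies in $\mathcal U_1$, and the top of $\Sigma_X$ is within $w/8$ of a row of centres. Outside an event of vanishing probability, $Y\in\mathcal U_2$ and the top of $\Sigma_Y$ is then within $w/6$ of that row.

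Over a horizontal distance $C\sqrt\epsilon$ from its top, $\Sigma_Y$ descends by more than $\epsilon$, with slope $O(\sqrt\epsilon)$. It therefore passes through a point midway between two rows of the grid. If $c_1$ is small, its height varies by at most $\epsilon/4$ within horizontal distance $4w$ of this point.

Consider the nearest disc in the chosen row of centres. The contour passes within $w/4$ of its centre. At every grid point in the disc, $|Y-u|\gtrsim\epsilon\gg w^\nu$. This disc is free, so $\mathbb P(\mathcal B)\gtrsim1$.

*Conclusion.* On $\mathcal B$, select $n$ free discs by a rule depending only on $Y$. Let $J$ be the set of selected indices with $1/2\le|\zeta_j|\le1$. With probability bounded below, $\mathcal B$ holds, $\#J\gtrsim n$, and $\max_j|\zeta_j|\le\log(1/\epsilon)$.

Condition on $Y$, on $J$, on $(\zeta_j)_{j\notin J}$ and on $(|\zeta_j|)_{j\in J}$. The image, and hence $\widetilde F$, is now fixed. The signs $\sigma_j$ of the $\zeta_j$, $j\in J$, remain independent and uniform. By disjointness of the supports,
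$$F(X)=F_0+\sum_{j\in J}\sigma_jd_j .$$
As $\zeta_j$ varies over $[-1,1]$, the path stays in $\mathcal U_3$, and its contour has length $\gtrsim w$ in the region where $\psi_j=c_0w^\nu$. By (19), $d_j\gtrsim w^{\nu+1}$.

The sum $\sum_j\sigma_jd_j$ is symmetric, and its fourth moment is at most $3(\sum d_j^2)^2$. By the Paley–Zygmund inequality, it differs from any fixed number by at least $\frac12(\sum d_j^2)^{1/2}$ with probability at least $3/32$. Hence
$$|\widetilde F-F(X)|\gtrsim w^{\nu+1}\sqrt n$$
with probability bounded below, uniformly in $\widetilde F$. The right side has order $\epsilon^{(2\nu+1)/(\nu+1)}$ in Case 1 and $\epsilon^{(\nu+1)/2}$ in Case 2. The larger of the two is $\epsilon^\gamma$. ∎

*Proof of Corollary 1.* The events in both theorems depend only on the restriction of the path to $T$. Under two equivalent probability measures, the same sequences of events have probability tending to $0$. This transfers Theorem 1. It also transfers Theorem 2, after decreasing $c_*$. ∎

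## Discussion

A binary image determines the length of the closed contours of a Matérn-type field to an accuracy far finer than one pixel. Theorems 1 and 2 identify this accuracy up to a factor $\epsilon^{-\eta}$, and so give a benchmark for any perimeter algorithm.

The optimal estimator uses the law of the field, up to equivalence of measures. It can be approximated by simulating a truncated Gaussian field, but we have not analysed the cost of doing so. The block estimator of Cotsakis, Di Bernardino and Opitz (2023) needs no model and is simple to compute. It remains open whether an equally simple procedure attains the exponent $\gamma$, and whether it can do so when $\nu$ and the anisotropy are unknown.

The limiting distribution of the error is also open. Remark 1 suggests a mixed Gaussian limit for $\nu>1+\sqrt2$, and a limit governed by the rational tangents of the contour for $\nu<1+\sqrt2$. In higher dimensions, Lemmas 1 and 5 carry over directly, but Proposition 1 would need a counterpart for hypersurfaces.
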